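# Categorical wall-crossing for stable pairs in arbitrary curve classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toda constructed a semiorthogonal decomposition for stable pair moduli spaces on a Calabi–Yau threefold, assuming that the curve class is irreducible and the moduli spaces are smooth. We prove a wall-crossing decomposition for matrix factorization categories that needs neither assumption. Over any rational surface it gives decompositions of the Donaldson–Thomas categories of the canonical bundle, for all curve classes and all walls, including the DT/PT wall. In particular, Toda's two embedding conjectures hold for these threefolds after idempotent completion. For projective Calabi–Yau threefolds we obtain the decomposition on critical charts, which exist étale locally on the good moduli space.

## 1. Introduction

### 1.1. Known results

Let $X$ be a Calabi–Yau threefold and $P_n(X,\beta)$ its moduli space of stable pairs. Suppose that $\beta$ is irreducible, $n\ge0$, and the moduli space $U_n$ of one-dimensional stable sheaves is smooth. Toda [T1] proved
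$$D^b(P_n(X,\beta))=\langle D^b(U_n),\dots,D^b(U_n),\,D^b(P_{-n}(X,\beta))\rangle,\tag{1.1}$$
with $n$ copies of $D^b(U_n)$. See [JL, KT] for other decompositions of this kind.

For a local surface $X=\mathrm{Tot}(\omega_S)$, Toda [T3] defined categories $\mathcal{DT}(-)$ for singular moduli spaces. In [T3, §1.3] he conjectured that the stable pair category embeds in the category of the Hilbert scheme. He also conjectured that the categories of all positive chambers embed successively in the stable pair category. The strongest results I know of are these.

* The analogue of (1.1) holds on every local surface for irreducible classes [T3].
* For *reduced* classes, the DT/PT embedding exists [T3], and Pădurariu–Toda [PT2] decomposed its complement using quasi-BPS categories. On $\mathbb P^2$ the only nonzero reduced effective class is that of a line.
* The resolved conifold is treated in [T3, T5], and walls of $(-1,-1)$-curves under a reducedness assumption in [T4]. Particular families of framed quivers are treated in [PT1, PT3, Chu].
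* Bu–Pădurariu–Toda [BPT] decompose the categories of quasi-symmetric stacks with good moduli spaces. See also [T6] for symmetric stacks.

The stacks on a stable pair wall are not symmetric. Moreover, for non-reduced classes the ambient stack defining the category is not known to have a good moduli space. We deal with both difficulties.

### 1.2. New results

Fix a polarization $H$. For $t\in\mathbb R\cup\{\infty\}$, let $\mathcal P^t_n(\beta)$ be the stack of $t$-semistable D0–D2–D6 objects, recalled in §6.2. Let $P_n^{t\pm}(\beta)$ be the moduli spaces on the two sides of $t$. Then $P_n^{\infty+}(\beta)$ is the Hilbert scheme $I_n(X,\beta)$, and $P_n^{\infty-}(\beta)=P_n(X,\beta)$. For $t\gg0$ one gets $P_n(X,\beta)$, and for $t\ll0$ one gets $P_{-n}(X,\beta)$.

A **type** is a sequence $a=(r_1,s_1;\dots;r_k,s_k)$ with $k\ge0$, positive integers $r_j$, and real numbers $1>s_1>\dots>s_k>0$. Put $\|a\|^2=\sum r_js_j^2$. For $t>0$, associate with $a$ the stack
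$$\coprod_{\beta_1,\dots,\beta_k}\ \prod_{j=1}^k\mathcal M(\beta_j,r_j)\times P^{t-}_{n-\sum r_j}\Big(\beta-\sum\beta_j\Big),\qquad H\cdot\beta_j=r_j/t.\tag{1.2}$$
Here $\mathcal M(\beta_j,r_j)$ is the stack of semistable sheaves on $X$ of class $\beta_j$ and Euler characteristic $r_j$. For $t=\infty$ these sheaves are zero-dimensional.

**Theorem A.** *Let $S$ be any smooth projective rational surface, $X=\mathrm{Tot}(\omega_S)$, and $(\beta,n)$ arbitrary. Write $\mathcal{DT}$ for the idempotent completion of Toda's category. For every $t\in(0,\infty]$ there is a finite semiorthogonal decomposition, ordered by decreasing $\|a\|$,*
$$\mathcal{DT}(P_n^{t+}(\beta))=\big\langle\,\mathcal B_a\ (a\neq\emptyset),\ \mathcal{DT}(P_n^{t-}(\beta))\,\big\rangle .$$
*Here $\mathcal B_a$ is the subcategory of the DT category of (1.2) defined by the quasi-BPS weight condition (2.3). For $t<0$ the same holds with $t+$ and $t-$ exchanged and $r_j$ replaced by $-r_j$ in (1.2). For $t=0$ the two categories are equivalent.*

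*In particular, for generic $t_1>\dots>t_N>0$ there are fully faithful functors*
$$\mathcal{DT}(P_n^{t_N}(\beta))\hookrightarrow\cdots\hookrightarrow\mathcal{DT}(P_n^{t_1}(\beta))\hookrightarrow\mathcal{DT}(P_n(X,\beta))\hookrightarrow\mathcal{DT}(I_n(X,\beta)).$$

**Theorem B.** *Let $X$ be a smooth projective Calabi–Yau threefold with $H^1(\mathcal O_X)=0$, and let $(\beta,n,t)$ be arbitrary. The same wall-crossing statements hold for matrix factorizations on every chart of quiver type (§6.2) of $\mathcal P_n^t(\beta)$. Such charts exist over an étale neighbourhood of every point of its good moduli space.*

Both follow from Theorem C in §2, which also contains (1.1).

Theorem B is not a global statement in general. Global DT categories of projective threefolds are not yet available, although [HHR] makes progress towards them. We also do not prove Toda's conjectures for irrational surfaces.

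**Method and credit.** Zonotope windows and the generation argument of Lemma 3.1 come from [SVdB, HLS]. Comparing a large and a small window for framed quivers is an idea of [PT1]. Indexing and ordering summands by a quadratic norm is an idea of [BPT]. The new ingredients are:

* a convexity lemma that handles arbitrary framings (Lemma 3.2);
* a descent argument that needs a good moduli space only for the critical locus (§5);
* global charts of the required form for rational surfaces (§6.4).

## 2. The general theorem

We work over $\mathbb C$. Categories are idempotent complete pretriangulated dg categories, and generation includes taking summands. In a semiorthogonal decomposition there are no morphisms from right to left.

For a virtual representation $M$ and a real cocharacter $\mu$, write $M^{\mu>0}$, $M^{\mu<0}$ and $M^\mu$ for its parts of positive, negative and zero weight. Write $\langle\mu,M\rangle$ for the weight of $\det M$. Characters and line bundles are written additively. The cotangent complex is denoted by $\Omega$.

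### 2.1. Matrix factorizations

Let $\mathcal Y$ be the quotient of a smooth quasi-projective scheme by a linear algebraic group. Let $w$ be a function vanishing at all points of $\mathcal C=\mathrm{Crit}(w)$. Let $\mathbb G$ be either trivial, or $\mathbb G_m$ acting on $\mathcal Y$ so that $w$ has weight one. Write $\mathrm{MF}(\mathcal Y)$ for the category of $\mathbb G$-equivariant matrix factorizations of $w$. It satisfies smooth descent on $[\mathcal Y/\mathbb G]$.

For $y\in\mathcal C(\mathbb C)$ and $\mu:\mathbb G_m\to\mathrm{Aut}(y)$, let $\mathrm{wt}_\mu(E)$ be the set of weights on the cohomology of the two-periodic complex $E|_y$. We use three standard facts.

**(F1) Support.** Replacing $\mathcal Y$ by an open neighbourhood of $\mathcal C$ does not change $\mathrm{MF}(\mathcal Y)$. An object with acyclic fibres at all points of $\mathcal C$ is zero. A critical point of the restriction of $w$ to the fixed locus of a torus preserving $w$ is critical for $w$.

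**(F2) Adding a potential** [Pr, HLP]. Suppose that $\mathbb G$ is trivial and $w$ is pulled back from an affine scheme $B$. For an $\mathcal O(B)$-linear category $\mathcal T$, take modules in $\mathcal T$ over the Koszul algebra of $w$, invert the degree two operator, and idempotent complete. The result $\mathrm{MF}(\mathcal T)$ is functorial in $\mathcal T$. This construction preserves full faithfulness, equivalences and semiorthogonal decompositions, and $\mathrm{MF}(D^b(\mathcal Y))=\mathrm{MF}(\mathcal Y)$.

**(F3) The window theorem** [HL, BFK]. Let a reductive group act on a smooth affine scheme, linearized by a character. Consider the Kempf–Ness strata, with cocharacters $\sigma$ and centres $Z_\sigma$. Let $\eta_\sigma$ be the absolute value of the $\sigma$-weight of the determinant of the conormal bundle of the stratum. Choose half-open intervals of lengths $\eta_\sigma$. The objects whose restriction to each $Z_\sigma$ has $\sigma$-weights in the chosen interval form a category that restricts equivalently to the category of the semistable locus. This holds for both $D^b$ and $\mathrm{MF}$.

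### 2.2. Hypotheses and statement

Fix $\iota\in\{0,1\}$ and a $\mathbb G$-equivariant perfect complex $\xi$ on $\mathcal C$. Assume:

**(H1)** The stack $\mathcal C$ has a good moduli space $C$.

**(H2)** Each closed point $x\in\mathcal C$ has stabilizer $\prod_vGL(V_v)$. Modulo trivial representations, the class of $\xi|_x$ is $W=\bigoplus_vV_v^{\oplus n_v}$ with all $n_v>0$. Moreover
$$H^0(\Omega_{\mathcal Y}|_x)\cong R\oplus W^{\oplus\iota},$$
where $R$ is self-dual with weights among $0,\ \pm e_i,\ e_i-e_j$. Here $e_1,\dots,e_d$ are the weights of $\bigoplus_vV_v$.

Let $\Theta=[\mathrm{Spec}\,\mathbb C[z]/\mathbb G_m]$, where the function $z$ has weight one. Define $\mathcal C^+\subset\mathcal C$ by removing the points $f(1)$ for all $f:\Theta\to\mathcal C$ such that the class of $\xi|_{f(0)}$ has a negative weight. Define $\mathcal C^-$ in the same way with "positive". The local descriptions below show that both loci are open. Let $\mathcal Y^\pm\subset\mathcal Y$ be open substacks with these critical loci.

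Fix an irrational number $\theta$ and put $\Xi=\Omega_{\mathcal Y}-\iota\xi$. Define $\mathcal W^-\subset\mathcal W^+\subset\mathrm{MF}(\mathcal Y)$ by requiring, for all $(y,\mu)$,
$$\begin{aligned}\mathcal W^-:&\quad \mathrm{wt}_\mu(E)\le\tfrac12\langle\mu,\Xi^{\mu>0}\rangle+\theta\langle\mu,\xi\rangle,\\ \mathcal W^+:&\quad \mathrm{wt}_\mu(E)\le\tfrac12\langle\mu,\Xi^{\mu>0}\rangle+\theta\langle\mu,\xi\rangle+\iota\langle\mu,\xi^{\mu>0}\rangle.\end{aligned}\tag{2.1}$$

Now let $\iota=1$, and let $a$ be a type. The stack $\mathrm{Map}(B\mathbb G_m^k,\mathcal Y)$ is smooth, with critical locus $\mathrm{Map}(B\mathbb G_m^k,\mathcal C)$. Let $\mathcal C_a$ be the open and closed part of this critical locus on which
$$\xi=\xi_0+\xi_1+\dots+\xi_k,$$
where $\xi_0$ has weight zero, and $\xi_j$ has rank $r_j$ and weight the $j$-th coordinate character. Define $\mathcal C_a^-\subset\mathcal C_a$ as before, using $\xi_0$. Choose open substacks $\mathcal Y_a^-\subset\mathcal Y_a$ of the mapping stack with these critical loci.

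Regard $s=(s_1,\dots,s_k)$ as a real cocharacter, and put
$$\delta_a=\theta\det\xi+\sum_js_j\det\xi_j+\tfrac12\det\Xi^{s>0}.\tag{2.2}$$
Define $\mathcal W_a\subset\mathrm{MF}(\mathcal Y_a)$ and $\mathcal B_a\subset\mathrm{MF}(\mathcal Y_a^-)$ by
$$\mathrm{wt}_\mu(E)\le\tfrac12\big\langle\mu,(\Omega_{\mathcal Y_a}-\xi_0)^{\mu>0}\big\rangle+\langle\mu,\delta_a\rangle\tag{2.3}$$
for all $(y,\mu)$ on $\mathcal C_a$ and $\mathcal C_a^-$, respectively.

On $\mathcal C_a^-$ every $\mu$ acts trivially on the class of $\xi_0$. Thus (2.3) is the usual condition defining a quasi-BPS category. On $\mathcal C^-$ the stabilizers have no nontrivial cocharacters, so $\mathcal B_\emptyset=\mathrm{MF}(\mathcal Y^-)$.

Finally, let $\tau_a:\mathrm{MF}(\mathcal Y)\to\mathrm{MF}(\mathcal Y_a)$ be pullback followed by projection to the summand on which $\mathbb G_m^k$ acts by $\delta_a$.

**Theorem C.** *Assume (H1) and (H2).*

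1. *The restrictions $\mathcal W^\pm\to\mathrm{MF}(\mathcal Y^\pm)$ are equivalences. In particular, $\mathrm{MF}(\mathcal Y^+)\simeq\mathrm{MF}(\mathcal Y^-)$ if $\iota=0$.*
2. *If $\iota=1$, there is a finite semiorthogonal decomposition $\mathcal W^+=\langle\mathcal A_a\rangle$, ordered by decreasing $\|a\|$, with $\mathcal A_\emptyset=\mathcal W^-$. Distinct summands of equal norm are orthogonal. Both functors*
$$\mathcal A_a\xrightarrow{\ \tau_a\ }\mathcal W_a\xrightarrow{\ \mathrm{res}\ }\mathcal B_a$$
*are equivalences. Hence $\mathrm{MF}(\mathcal Y^+)=\langle\mathcal B_a\ (a\ne\emptyset),\ \mathrm{MF}(\mathcal Y^-)\rangle$.*

## 3. The linear model

Let $G=\prod GL(V_v)$, $R$ and $W$ be as in (H2). Let $N$ be the representation with $N^\vee=R\oplus W^{\oplus\iota}$. Let $T$ be the diagonal torus, and let $n_i$ be the multiplicity of $e_i$ in $W$. For a real cocharacter $\mu=(\mu_1,\dots,\mu_d)$ put
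$$\|\mu\|^2=\sum n_i\mu_i^2,\qquad\mu^\sharp=\sum n_i\mu_ie_i,\qquad h(\mu)=\tfrac12\langle\mu,R^{\mu>0}\rangle=h(-\mu).$$
Transport the norm to characters using $\sharp$. Define the Weyl invariant polytopes
$$\nabla=\nabla^-=\tfrac12\sum_{\alpha\in R}[0,\alpha],\qquad\nabla^+=\nabla+\iota\sum_{\alpha\in W}[0,\alpha],$$
where the sums run over weights with multiplicity. The support function of $\nabla$ is $h$, and $\sum_{\alpha\in W}[0,\alpha]=\{z^\sharp:z\in[0,1]^d\}$. The *$\mu$-face* of a polytope is the face where $\mu$ is maximal.

Let $N_\mu\subset N$ be the zero locus of $(N^\vee)^{\mu<0}$. Maps $\Theta\to[N/G]$ are given by an integral $\mu$ and a point of $N_\mu$. Accordingly, $N^+$ is the complement of all $G\cdot N_\mu$ for which $\mu$ has a negative entry. The locus $N^-$ is defined using positive entries.

### 3.1. Three observations

**(O1)** Let $\sigma$ be obtained from $\mu$ by applying to each entry a nondecreasing function that vanishes at $0$. For $\alpha\in\{\pm e_i,e_i-e_j\}$, if $\langle\sigma,\alpha\rangle\neq0$ then $\langle\mu,\alpha\rangle$ has the same sign. Hence $N_\mu\subset N_\sigma$, and the $\mu$-face of $\nabla$ lies in its $\sigma$-face.

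Taking $\sigma=\min(\mu,0)$ or $\max(\mu,0)$ shows that $N^\pm$ are the GIT semistable loci for the two characters $\pm\det W$. If $\mu$ has entries of both signs, this truncation strictly improves its normalized destabilizing weight. So the Kempf–Ness cocharacters have all entries $\le0$ for $N^+$, and all entries $\ge0$ for $N^-$.

**(O2)** Put $M^+=N^\vee$ and $M^-=R$. Write $\alpha_J$ for the sum of a multiset $J$ of weights. Let $\mu\ne0$, and let $p$ lie in the $\mu$-face of $\nabla^\pm$. If $J$ is a nonempty multiset of weights of $(M^\pm)^{\mu<0}$, then $p+\alpha_J\in\nabla^\pm$. If $J$ is a nonempty multiset of weights of $(M^\pm)^{\mu>0}$, then $p-\alpha_J\in\nabla^\pm$.

Indeed, each opposite pair of weights of $R$ contributes a segment $[-\alpha/2,\alpha/2]$ to the polytope. Each operation moves some summands of $p$ from one endpoint of their segment to the other.

The new point is not in the $\mu$-face, so it is not the nearest point to its own translate by $\mu^\sharp$. In the respective cases, therefore,
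$$\mathrm{dist}(p+\alpha_J+\mu^\sharp,\nabla^\pm)<\|\mu\|,\qquad \mathrm{dist}(p-\alpha_J+\mu^\sharp,\nabla^\pm)<\|\mu\|.$$

**(O3)** Let $\rho$ be half the sum of the positive roots. For $x\in\rho+X^*(T)$, put $P_x=V(\chi)\otimes\mathcal O_N$ if $x$ is Weyl conjugate to $\chi+\rho$ with $\chi$ dominant. Otherwise put $P_x=0$. These bundles generate $D^b([N/G])$ and the derived categories of its open substacks.

Given $\mu$ and a subrepresentation $M\subset N^\vee$, choose a Borel subgroup $\mathsf B$ whose roots are nonpositive on $\mu$. Let $Z$ be the zero locus of $M^{\mu<0}$. Push forward from $[Z/\mathsf B]$ to $[N/G]$ the character $x-\rho_{\mathsf B}$, where $\rho_{\mathsf B}$ is half the sum of the roots not in $\mathsf B$. Call the result $K(\mu,M,x)$. It is supported on $G\cdot Z$. By the Koszul resolution and Borel–Weil–Bott, it is an iterated extension of shifts of the $P_{x+\alpha_J}$, one for each subset $J$ of a weight basis of $M^{\mu<0}$.

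### 3.2. The two windows

Let $\delta$ be a real character of $G$. Let $\mathcal T^\pm$ be generated by the $P_x$ with $x\in\delta+\nabla^\pm$. Call $\delta$ *generic* if $\delta-\theta\det W$ is rational.

**Lemma 3.1.** *If $\delta$ is generic, the restrictions $\mathcal T^\pm\to D^b([N^\pm/G])$ are equivalences.*

*Proof.* The $\mu$-weights of the representations generating $\mathcal T^\pm$ are at most $b^\pm(\mu)$, where
$$b^-(\mu)=h(\mu)-\tfrac12\langle\mu,\mathfrak g^{\mu>0}\rangle+\langle\mu,\delta\rangle,\qquad b^+(\mu)=b^-(\mu)+\iota\langle\mu,W^{\mu>0}\rangle.\tag{3.1}$$
To see this, conjugate $\mu$ to be dominant and evaluate it on the highest weight.

Let $\sigma$ be a Kempf–Ness cocharacter for $N^\pm$. The sign statement in (O1) gives
$$\eta_\sigma=-\langle\sigma,(N^\vee)^{\sigma<0}\rangle-\langle\sigma,\mathfrak g^{\sigma>0}\rangle=b^\pm(\sigma)+b^\pm(-\sigma).$$
It also gives $\langle\sigma,W\rangle\neq0$. Thus $[-b^\pm(-\sigma),b^\pm(\sigma)]$ has length $\eta_\sigma$ and irrational endpoints. Full faithfulness follows from (F3).

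We show that every $P_x|_{N^\pm}$ lies in the image, by induction on the distance from $x-\delta$ to $\nabla^\pm$. Only finitely many $x$ lie within any given distance. Write $x-\delta=p+\mu^\sharp$, with $p$ the nearest point, and suppose $\mu\neq0$. Then $p$ lies in the $\mu$-face.

Choose $\nu\in\{\mu,-\mu\}$ with a negative entry in the $+$ case, and with a positive entry in the $-$ case. The zero locus of $(M^\pm)^{\nu<0}$ is disjoint from $N^\pm$. In the $+$ case it equals $N_\nu$. In the $-$ case it lies in $N_\sigma$ for $\sigma=\max(\nu,0)$, because $(N^\vee)^{\sigma<0}=R^{\sigma<0}\subset R^{\nu<0}$.

If $\nu=\mu$, use the complex $K(\mu,M^\pm,x)$. If $\nu=-\mu$, use $K(-\mu,M^\pm,x-\det(M^\pm)^{\mu>0})$. In both cases the complex vanishes on $N^\pm$ and has $P_x$ as one term. By (O2), all other terms have smaller distance. ∎

### 3.3. Decomposing the large window

For $x\in\rho+X^*(T)$, define the real cocharacter $\lambda(x)$ by
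$$x-\delta=p+\lambda(x)^\sharp,$$
where $p$ is the point of the *small* polytope $\nabla$ nearest to $x-\delta$. Equivalently, $p$ lies in the $\lambda(x)$-face of $\nabla$.

**Lemma 3.2.** *If $\iota=1$ and $\delta$ is generic, then $x\in\delta+\nabla^+$ if and only if $\lambda(x)\in[0,1)^d$.*

*Proof.* The "if" direction is immediate. Conversely, put $\lambda=\lambda(x)$ and suppose $p+\lambda^\sharp=p'+z^\sharp$ with $p'\in\nabla$ and $z\in[0,1]^d$. If $\sigma$ is obtained from $\lambda$ as in (O1), then $\langle\sigma,p\rangle=h(\sigma)\ge\langle\sigma,p'\rangle$. Hence
$$\sum n_i\sigma_i(\lambda_i-z_i)\le0.$$
Taking $\sigma$ to be the indicator of $\{i:\lambda_i>1\}$ shows that this set is empty. Taking minus the indicator of $\{i:\lambda_i<0\}$ shows that this set is empty too.

Finally, let $\sigma$ be the indicator of $\{i:\lambda_i\ge1\}$. Then $\langle\sigma,\delta\rangle=\langle\sigma,x\rangle-h(\sigma)-\langle\sigma,W\rangle$ is rational. Genericity forces $\sigma=0$. ∎

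For dominant $\lambda$, let $L$ be its centralizer and $\mathsf P$ the parabolic with Lie algebra $\mathfrak g^{\lambda\le0}$. Let $\Phi_\lambda$ be pull–push along
$$[N^\lambda/L]\longleftarrow[N_\lambda/\mathsf P]\longrightarrow[N/G].$$
The second map is proper. Put
$$\delta_\lambda=\delta+\lambda^\sharp+\tfrac12\det(R-\mathfrak g)^{\lambda>0},\qquad\nabla_\lambda=\tfrac12\sum_{\alpha\in R^\lambda}[0,\alpha].$$
Let $\mathcal T_\lambda\subset D^b([N^\lambda/L])$ be generated by the $V_L(\chi)\otimes\mathcal O$ with $\chi+\rho_L\in\delta_\lambda+\nabla_\lambda$.

Let $T_\lambda$ be the torus that scales the nonzero eigenspaces of $\lambda$ in $\bigoplus V_v$ separately. It is central in $L$, and acts trivially on $N^\lambda$ by the hypothesis on weights. Let $\tau_\lambda$ be restriction to $[N^\lambda/L]$, followed by projection to $T_\lambda$-weight $\delta_\lambda$.

**Lemma 3.3.** *There are semiorthogonal decompositions, ordered by decreasing $\|\lambda\|$:*

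1. *$\mathcal T^+=\langle\Phi_\lambda\mathcal T_\lambda:\lambda\in[0,1)^d\text{ dominant}\rangle$, if $\iota=1$ and $\delta$ is generic;*
2. *$D^b([N/G])=\langle\Phi_\lambda\mathcal T_\lambda:\lambda\text{ dominant}\rangle$, if $\iota=0$ and $\delta$ is arbitrary.*

*In both cases $\Phi_\lambda$ is fully faithful on $\mathcal T_\lambda$, with inverse $\tau_\lambda$ on its image. If $\mu\ne\lambda$ and $\|\mu\|\le\|\lambda\|$, then $\tau_\lambda\Phi_\mu\mathcal T_\mu=0$ and $\mathrm{Hom}(\Phi_\mu\mathcal T_\mu,\Phi_\lambda\mathcal T_\lambda)=0$.*

*Proof.* In both cases $(N^\vee)^{\lambda<0}=R^{\lambda<0}$.

*Step 1: generators.* Suppose $\lambda(x)=\lambda$, and let $\alpha$ be a root with $\langle\lambda,\alpha\rangle>0$. Since $p$ maximizes $\lambda$ on the Weyl invariant set $\nabla$, we have $\langle\alpha^\vee,p\rangle\ge0$. Also $\langle\alpha^\vee,\lambda^\sharp\rangle>0$. So $\langle\alpha^\vee,x\rangle>0$.

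It follows that $\lambda(\chi+\rho)$ is dominant whenever $\chi$ is. It also follows that if $\lambda(\chi+\rho)=\lambda$ is dominant and $\chi$ is $L$-dominant, then $\chi$ is dominant.

The $\lambda$-face of $\nabla$ is $\frac12\det R^{\lambda>0}+\nabla_\lambda$, and $\rho=\rho_L+\frac12\det\mathfrak g^{\lambda>0}$. So the generators of $\mathcal T_\lambda$ are exactly the bundles
$$A_\chi=V_L(\chi)\otimes\mathcal O,\qquad\chi\text{ dominant},\quad\lambda(\chi+\rho)=\lambda.$$

*Step 2: generation.* For such $\chi$, put $x=\chi+\rho$. Then $\Phi_\lambda A_\chi=K(\lambda,R,x)$. By (O2) and (O3) there is a map
$$P_x\longrightarrow\Phi_\lambda A_\chi\tag{3.2}$$
whose cone is built from bundles $P_{x'}$ with $\|\lambda(x')\|<\|\lambda\|$ and $x'\in\delta+\nabla+\lambda^\sharp$. In case (1), all these $x'$ lie in $\delta+\nabla^+$. Lemma 3.2 and induction on $\|\lambda(x)\|$ now show that the categories $\Phi_\lambda\mathcal T_\lambda$ generate exactly the asserted category.

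*Step 3: morphisms.* Let $\chi'$ be dominant, and suppose that $\lambda'=\lambda(\chi'+\rho)$ satisfies $\|\lambda'\|\le\|\lambda\|$. Then
$$\langle\lambda,\chi'+\rho-\delta\rangle\le h(\lambda)+\langle\lambda,\lambda'^\sharp\rangle\le h(\lambda)+\|\lambda\|^2=\langle\lambda,\chi+\rho-\delta\rangle.$$
Equality holds throughout exactly when $\lambda'=\lambda$. So $\tau_\lambda P_{\chi'+\rho}$ is $A_{\chi'}$ if $\lambda'=\lambda$, and is zero otherwise.

Put $\mathfrak u=\mathfrak g^{\lambda<0}$. By adjunction, $R\mathrm{Hom}(P_{\chi'+\rho},\Phi_\lambda A_\chi)$ is computed by the complex
$$\big(\Lambda^\bullet\mathfrak u^\vee\otimes\mathcal O(N_\lambda)\otimes V(\chi')^\vee\otimes V_L(\chi)\big)^L.$$
The first two factors have nonnegative $\lambda$-weights, with weight zero part $\mathcal O(N^\lambda)$. By the inequality above, the product of the last two factors also has nonnegative weights. Only the weight zero parts contribute invariants. Thus restriction gives a natural isomorphism
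$$R\mathrm{Hom}(E,\Phi_\lambda A)\cong R\mathrm{Hom}(\tau_\lambda E,A)\tag{3.3}$$
for $A\in\mathcal T_\lambda$ and $E$ in the category generated by the $P_{x'}$ with $\|\lambda(x')\|\le\|\lambda\|$.

Under (3.3), the map (3.2) corresponds to the identity of $A_\chi$. Since $\tau_\lambda$ kills its cone, the counit $\tau_\lambda\Phi_\lambda\to\mathrm{id}$ is an isomorphism. This gives full faithfulness. Step 2 also shows that $\tau_\lambda$ kills $\Phi_\mu\mathcal T_\mu$ when $\mu\neq\lambda$ and $\|\mu\|\le\|\lambda\|$. Now (3.3) gives semiorthogonality. ∎

## 4. Standard charts

A **standard chart** is a stack $[U/G]$ with
$$U=N\times_{N/\!/G}B,$$
where $N$ is as in §3 and $B$ is affine and smooth over $N/\!/G$. It carries a potential $w\in\mathcal O(B)$, and $\mathbb G$ is trivial. We require that $\xi$ agree with $W$, modulo trivial representations, at every critical point.

The results of §3 pass to $[U/G]$ by flat base change: generators pull back to generators, and morphism complexes are tensored with $\mathcal O(B)$. We keep the same notation and take $\delta=\theta\det W$.

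We may take $\mathcal Y^\pm=[U^\pm/G]$ and $\mathcal Y_a=\coprod_\lambda[U^\lambda/L]$. Here $\lambda$ runs over the dominant cocharacters whose nonzero weights on $W$ are the $s_j$, with multiplicities $r_j$. On the component of $\lambda$ we have $\|a\|=\|\lambda\|$, $\delta_a=\delta_\lambda$ and $\tau_a=\tau_\lambda$. Put $\Phi_a=\bigoplus_\lambda\Phi_\lambda$.

**Proposition 4.1.** *Theorem C holds for a standard chart, with $\mathcal A_a=\Phi_a\mathcal W_a$.*

*Proof.* The bounds (2.1) equal the bounds (3.1). Hence $\mathrm{MF}(\mathcal T^\pm)\subset\mathcal W^\pm$. By (F1) and the computation of $\eta_\sigma$ in Lemma 3.1, $\mathcal W^\pm$ lies in a window of (F3). So restriction is fully faithful on $\mathcal W^\pm$. It is already an equivalence on $\mathrm{MF}(\mathcal T^\pm)$, by Lemma 3.1 and (F2). This proves (1), and shows that $\mathcal W^\pm=\mathrm{MF}(\mathcal T^\pm)$.

Let $\iota=1$. By Lemma 3.3(1) and (F2), it remains to prove two statements on the component of each $\lambda$: that $\mathcal W_a=\mathrm{MF}(\mathcal T_\lambda)$, and that this category restricts equivalently to $\mathcal B_a$.

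Write $L=L'\times G_0$, where $G_0$ acts on the zero eigenspace of $\lambda$. No weight of $N^\lambda$ involves both factors. Hence $N^\lambda=N'\times N_0$. The pair $(L',N')$ is a linear model with $\iota=0$, and $(G_0,N_0)$ is one with $\iota=1$. Write $\delta_\lambda=\delta'+\delta_0$ accordingly. The character $\delta_0$ is generic, and $\mathcal Y_a^-$ is the preimage of $N'\times N_0^-$.

Apply Lemma 3.3(2) to $(L',N',\delta')$. Take the exterior product with $D^b([N_0^-/G_0])$ and base change to $B$. This gives a decomposition of $D^b(\mathcal Y_a^-)$ indexed by dominant cocharacters $\nu$ of $L'$. Let $\mathcal T'$ be its summand at $\nu=0$. By Lemma 3.1 for $N_0$ and the Künneth formula, restriction $\mathcal T_\lambda\to\mathcal T'$ is an equivalence. The weight bounds give $\mathrm{MF}(\mathcal T_\lambda)\subset\mathcal W_a$. Therefore $\mathrm{MF}(\mathcal T')\subset\mathcal B_a$.

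Conversely, suppose that $E\in\mathcal B_a$ has a nonzero component with $\nu\ne0$. Choose such a $\nu$ of maximal norm. Then $\tau_\nu E\neq0$ by Lemma 3.3. By (F1), at some critical point fixed by $T_\nu$ the fibre of $E$ has the $\nu$-weight
$$\langle\nu,\delta'\rangle+\tfrac12\langle\nu,(R^\lambda-\mathfrak l)^{\nu>0}\rangle+\|\nu\|^2,$$
where $\mathfrak l=\mathrm{Lie}\,L$. This exceeds the bound (2.3) by $\|\nu\|^2$. But that bound extends from integral to real cocharacters of $T_\nu$, by homogeneity and continuity. This contradiction proves $\mathcal B_a=\mathrm{MF}(\mathcal T')$.

Finally, $\mathcal W_a$ lies in a window of (F3) for the stratification pulled back from $N_0$, again by the computation of $\eta_\sigma$. So $\mathcal W_a\to\mathcal B_a$ is fully faithful. It is essentially surjective on $\mathrm{MF}(\mathcal T_\lambda)$. Both statements follow. ∎

## 5. Proof of Theorem C

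We use two results from [AHR].

*Slice theorem.* Let $x$ be a closed point of $\mathcal Y$ with reductive stabilizer $G$ and tangent representation $N$. There is an affine étale neighbourhood $[U/G]\to\mathcal Y$, preserving the stabilizer at $x$, such that $U=N\times_{N/\!/G}B$ with $B$ affine and étale over $N/\!/G$.

*Luna's fundamental lemma.* Consider an affine étale map between finite type stacks with affine diagonals and good moduli spaces. Suppose it sends a closed point to a closed point and preserves its stabilizer. Then, on a saturated open neighbourhood of that point, it is the base change of an étale map of good moduli spaces.

**Step 1: a cover of the critical locus.** Apply the slice theorem at a closed point of $\mathcal C$. Apply Luna's lemma to the induced map of critical loci, using (H1). After shrinking $B$, the critical locus of $[U/G]$ is the base change of $\mathcal C$ along an étale map to $C$.

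The complex $\xi$ is represented there by a bounded complex of equivariant vector bundles. Near a fixed point, each such bundle is its fibre tensored with $\mathcal O$. So after shrinking $B$ again, the chart is standard.

Finitely many charts cover $\mathcal C$. Let $\mathcal U_0$ be their disjoint union. Its critical locus is $\mathcal C\times_CC_0$ for an étale cover $C_0\to C$.

**Step 2: the Čech nerve.** Let $\mathcal U_\bullet$ be the Čech nerve of $\mathcal U_0\to[\mathcal Y/\mathbb G]$. Each face map factors as
$$\mathcal U_m\longrightarrow\mathcal U_{m-1}\times\mathbb G\longrightarrow\mathcal U_{m-1}.$$
The first arrow is a base change of $\mathcal U_0\to\mathcal Y$, so it is affine and étale. In particular, every $\mathcal U_m$ has an affine good moduli space.

On critical loci the first arrow is a base change of $C_0\to C$. It therefore preserves closed points and their stabilizers there. Luna's lemma applies along the whole critical locus of $\mathcal U_m$.

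Every open neighbourhood of a closed subset of an affine scheme contains a principal open neighbourhood of it. So we can inductively shrink each $\mathcal U_m$ around its critical locus until every face map is the base change of a smooth map of affine good moduli spaces. By (F1), shrinking changes none of our categories. Each $\mathcal U_m$ is now a finite disjoint union of standard charts, with the same linear models as $\mathcal U_0$.

**Step 3: compatibility.** Maps from $\Theta$ or $B\mathbb G_m^k$ to an algebraic space are constant. Hence $\mathrm{Map}(\Theta,-)$ and $\mathrm{Map}(B\mathbb G_m^k,-)$ commute with base change over good moduli spaces. The loci $\mathcal C^\pm$, $\mathcal C_a$ and $\mathcal C_a^-$ therefore pull back to the corresponding loci for each $\mathcal U_m$.

The functor $\mathrm{Map}(B\mathbb G_m^k,-)$ also preserves fibre products and representable étale maps. By smooth descent and (F1), the factorization categories of $\mathcal Y$, $\mathcal Y^\pm$, $\mathcal Y_a$ and $\mathcal Y_a^-$ are the limits, over the face maps, of the corresponding categories for $\mathcal U_m$.

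At critical points, the face maps and $\mathcal U_0\to\mathcal Y$ preserve stabilizers, and they change cotangent complexes only by trivial representations. So (2.1) and (2.3) are preserved by pullback and can be checked on $\mathcal U_0$. Thus $\mathcal W^\pm$, $\mathcal W_a$ and $\mathcal B_a$ are also the limits of their local versions. The restriction functors and $\tau_a$ commute with pullback.

On a standard chart, $\Phi_a$ is pull–push through the components of $\mathrm{Map}(\Theta,-)$ attached to the cocharacter $(k,k-1,\dots,1)$ of $\mathbb G_m^k$. Indeed, this cocharacter and $s$ have the same signs on all weights that occur. This description does not depend on the linear model. By flat base change, $\Phi_a$ commutes with pullback along face maps. So these pullbacks preserve the subcategories $\mathcal A_a=\Phi_a\mathcal W_a$.

**Step 4: passage to the limit.** A limit of equivalences is an equivalence. A finite semiorthogonal decomposition preserved by all transition functors induces one on the limit, since its projection functors commute with those transition functors. Only finitely many types contribute, because there are finitely many linear models and each $\nabla^+$ is bounded. Proposition 4.1 now gives Theorem C. ∎

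## 6. Stable pairs

### 6.1. The original decomposition

In the setting of (1.1), let $\mathcal M$ be the smooth stack of stable sheaves, a $\mathbb G_m$-gerbe over $U_n$. Represent $R\Gamma$ of the universal sheaf by a map $\varphi:K^0\to K^1$ of nonzero vector bundles. Take
$$\mathcal Y=\mathrm{Tot}_{\mathcal M}(K^0\oplus K^{1\vee}),\qquad w(x,y)=\langle y,\varphi x\rangle,$$
with $\mathbb G$ scaling $y$. If $n>0$, take $\iota=1$ and $\xi=(K^\bullet)^\vee$. If $n=0$, take $\iota=0$ and $\xi=K^{0\vee}$.

The critical locus is affine over $\mathcal M$, and all stabilizers are $\mathbb G_m$ or trivial. So (H1) and (H2) hold, with $\mathcal Y^+=\{x\ne0\}$ and $\mathcal Y^-=\{y\ne0\}$.

The spaces $P_{\pm n}(X,\beta)$ are the zero loci of $\varphi x$ and $y\varphi$ in the two projective bundles. They are smooth of the expected dimension by [T1]. Knörrer periodicity gives $\mathrm{MF}(\mathcal Y^\pm)=D^b(P_{\pm n}(X,\beta))$.

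The remaining summands $\mathcal B_a$ are $n$ consecutive weight components of $D^b(\mathcal M)$. Each is $D^b(U_n)$, twisted by a Brauer class if there is no universal sheaf on $U_n$. This recovers (1.1).

### 6.2. Walls in arbitrary classes

Put $\bar X=X$ in the projective case. For a local surface, let $\bar X$ be the projective completion. We recall the following from [T2, §9 and the appendices] and [T3]. For $t=\infty$ see also [PT2, Cha].

The extension closure $\mathcal A_X=\langle\mathcal O_{\bar X},\mathrm{Coh}_{\le1}(X)[-1]\rangle$ is abelian, where the sheaves have compact support. Consider its rank one objects $E$ of class $(\beta,n)$. Remove their scalar automorphisms by trivializing the determinant, or by framing at infinity.

Define an additive function by
$$d_t(F[-1])=\chi(F)-tH\cdot[F],\qquad d_\infty(F[-1])=-H\cdot[F],$$
with $d_t(\mathcal O_{\bar X})$ chosen so that $d_t(E)=0$. The object $E$ is *$t$-semistable* if $d_t\le0$ on all its subobjects. These objects form an open substack $\mathcal P_n^t(\beta)$ of finite type, and there are finitely many walls. For projective $X$ this stack has affine diagonal and a good moduli space. For local surfaces we verify this in Lemma 6.2.

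The space $P_n^{t+}(\beta)$ consists of the $t$-semistable objects with no nonzero rank zero quotient of $d_t=0$. The space $P_n^{t-}(\beta)$ consists of those with no such subobject. Closed points of $\mathcal P_n^t(\beta)$ are polystable:
$$E=I\oplus\bigoplus_vM_v\otimes F_v[-1].\tag{6.1}$$
Here $I$ is stable of rank one. The $F_v$ are distinct stable sheaves of slope $t$, or structure sheaves of points if $t=\infty$. The stabilizer is $\prod GL(M_v)$.

Let $C$ be the good moduli space. A **chart of quiver type** is a pair $(\mathcal Y,w)$ as in §2.1 with
$$\mathrm{Crit}(w)\cong\mathcal P_n^t(\beta)\times_CC'$$
for some étale $C'\to C$. We require that, at each closed critical point, the tangent weights of $\mathcal Y$ lie among $0,\pm e_i,e_i-e_j$.

**Lemma 6.1.** *A chart of quiver type satisfies (H1) and (H2), with $\iota=1$ for $t\ne0$ and $\iota=0$ for $t=0$. For $t\ge0$, the loci $\mathcal C^\pm$ are the base changes of $P_n^{t\pm}(\beta)$. For $t>0$, $\mathcal C_a^-$ is the base change of (1.2). For $t<0$ the same holds with the changes stated in Theorem A.*

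*Proof.* Hypothesis (H1) holds by base change. Distinct stable summands in (6.1) have no morphisms between them. Serre duality and Riemann–Roch therefore give
$$\mathrm{ext}^1(F_u,F_v)=\mathrm{ext}^1(F_v,F_u),\qquad\mathrm{ext}^1(I,F_v[-1])-\mathrm{ext}^1(F_v[-1],I)=\chi(F_v).$$

The tangent representation of the critical locus is $\mathrm{Ext}^1(E,E)$, up to trivial summands. It is also the kernel of the Hessian of $w$ on the tangent representation of $\mathcal Y$. The quotient by this kernel is self-dual. So (H2) holds with the following choices, where $\mathbb E$ is the universal object:

| wall | $\xi$ | $V_v$ | $n_v$ |
|---|---|---|---|
| $0<t\le\infty$ | $R\Gamma(\mathbb E)^\vee[1]$ | $M_v^\vee$ | $\chi(F_v)$ |
| $t=0$ | $R\Gamma(\mathbb E(H))^\vee[1]$ | $M_v^\vee$ | $H\cdot[F_v]$ |
| $t<0$ | $R\Gamma(\mathbb E)$ | $M_v$ | $-\chi(F_v)$ |

By the Rees construction, a map $\Theta\to\mathcal P_n^t(\beta)$ is an increasing filtration $E_m$ with semistable associated graded object. The piece $E_m/E_{m-1}$ has weight $m$, and the rank one piece has weight zero.

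For $t\ge0$, a negative weight of $\xi$ thus corresponds to a rank zero quotient with $d_t=0$. A positive weight corresponds to such a subobject. For $t<0$ these roles are exchanged. This identifies $\mathcal C^\pm$.

A point of $\mathcal C_a$ is a decomposition $E_0\oplus\bigoplus_jF_j[-1]$ into semistable objects, with $F_j$ of slope $t$ and $|\chi(F_j)|=r_j$. The condition defining $\mathcal C_a^-$ concerns only $E_0$. This gives (1.2). ∎

### 6.3. Proof of Theorem B

By Lemma 6.1 and Theorem C, only the existence of charts remains to be shown.

By [AHR], a closed point has a neighbourhood $[Z/G]\cong\mathcal P_n^t(\beta)\times_CC'$. Here $C'\to C$ is étale, $Z$ is affine, and $G$ is the stabilizer, which fixes a point $z\in Z$. By [BBBJ], $Z$ has a $G$-invariant d-critical structure.

After shrinking, embed $Z$ equivariantly in a smooth affine $U$ with $T_zU=T_zZ$, and let $\mathcal I$ be its ideal. The d-critical structure is an invariant element of $\mathcal O(U)/\mathcal I^2$. Since $G$ is reductive, it lifts to an invariant function $w$.

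By [J, Proposition 2.7], for a minimal embedding any such lift satisfies $\mathrm{Crit}(w)=Z$ near $z$. The equality then holds on a saturated affine neighbourhood of $z$. This chart is of quiver type, because $T_zU$ is $\mathrm{Ext}^1(E,E)$ up to trivial summands. ∎

### 6.4. Proof of Theorem A

Let $\mathfrak M^\dagger$ be the derived stack of pairs $(F,\mathcal O_S\to F)$ with $\dim F\le1$. It is the total space of $R\Gamma(F)$ over the derived stack of sheaves, and it is quasi-smooth. We use the following from [T3].

* The stack $\mathcal M_X^\dagger$ of framed rank one objects of $\mathcal A_X$ is the classical truncation of $T^*[-1]\mathfrak M^\dagger$. Under the projection to $\mathfrak M^\dagger$, a summand $F[-1]$ contributes the pushforward of $F$ to $S$.
* The DT category of a conical open substack of finite type is defined as follows. Take $D^b$ of any sufficiently large quasi-compact open in $\mathfrak M^\dagger$. Divide by the objects whose singular support lies in the complement of the given substack.
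* *Koszul duality.* Let $Z(\mathsf s)$ be the derived zero locus of a section of a vector bundle $\mathcal E$ on a smooth stack. Put $w=\langle\mathsf s,-\rangle$ on $\mathrm{Tot}(\mathcal E^\vee)$, with $\mathbb G$ scaling the fibres. Then $\mathrm{Crit}(w)$ is the truncation of $T^*[-1]Z(\mathsf s)$. There is an equivalence $D^b(Z(\mathsf s))\simeq\mathrm{MF}(\mathrm{Tot}(\mathcal E^\vee))$ taking singular support to support. (The affine statement extends to stacks by smooth descent.)

**Lemma 6.2.** *For a local surface, $\mathcal P_n^t(\beta)$ has affine diagonal and a good moduli space.*

*Proof.* The stack $\mathcal M_X^\dagger$ is affine over the classical stack of pairs, which is affine over the stack of coherent sheaves on $S$. It therefore has affine diagonal, and it is $\Theta$-reductive and S-complete [AHH]. By the existence theorem of [AHH], it suffices to show that the finite type open substack $\mathcal P_n^t(\beta)$ inherits the last two properties.

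For a filtration of a semistable object, put
$$D=\sum_md_t(E_m)=-\sum_mm\,d_t(E_m/E_{m-1}).$$
Then $D\le0$, with equality exactly when the associated graded object is semistable. The second formula shows that $D$ is locally constant in families and changes sign when the grading is reversed.

In each valuative criterion, the missing point exists uniquely in $\mathcal M_X^\dagger$. For $\Theta$-reductivity, it is an associated graded object of a semistable object, and $D=0$ by local constancy. For S-completeness, it is an associated graded object of two semistable objects with opposite gradings, so again $D=0$. In both cases the missing point is semistable. ∎

**Lemma 6.3.** *Let $S$ be rational. Every quasi-compact open in $\mathfrak M^\dagger$ of class $(\beta,n)$ is a derived zero locus $Z(\mathsf s)$ in an open substack of a stack of framed quiver representations. The section $\mathsf s$ belongs to a subbundle of a sum of Hom bundles between tautological bundles.*

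*Proof.* *Step 1: a tilting bundle.* We claim that $S$ has a tilting bundle $\mathsf T$ with $\mathrm{Hom}(\mathsf T,\mathsf T\otimes\omega_S^2)=0$. For $\mathbb P^2$, take $\mathcal O\oplus\mathcal O(1)\oplus\mathcal O(2)$.

Otherwise $S$ is an iterated blow-up of a Hirzebruch surface. Let $f$ be the nef class of a fibre. Hille–Perling [HP] construct a tilting bundle by universal extensions from an exceptional sequence
$$\mathcal O,\ \mathcal O(R_m),\dots,\mathcal O(R_1),\ \mathcal O(f),\ \mathcal O(e),\ \mathcal O(e+f).$$
Here the $R_i$ are the total transforms of the exceptional curves, and $e$ is pulled back from a section. So $\mathsf T$ is filtered by line bundles of degree $0$ or $1$ on $f$. Since $\omega_S^2$ has degree $-4$ on $f$, the claim follows.

The algebra $\Lambda=\mathrm{End}(\mathsf T)$ has finite global dimension. This dimension is therefore the largest $i$ for which
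$$\mathrm{Ext}^i_\Lambda(\Lambda^*,\Lambda)=\mathrm{Ext}_S^{i-2}(\mathsf T\otimes\omega_S,\mathsf T)$$
is nonzero. By Serre duality and the claim, it is at most $3$.

*Step 2: pairs as modules.* Twist $\mathsf T$ by a sufficiently negative line bundle. Then $R\mathrm{Hom}(\mathsf T,-)$ sends $\mathcal O_S$, and every sheaf in our bounded family, to a module. The module $M_0=\mathrm{Hom}(\mathsf T,\mathcal O_S)$ has projective dimension at most $2$, since $\mathrm{Ext}^i_\Lambda(M_0,\Lambda)=H^i(S,\mathsf T)$.

Let $\Lambda^\dagger$ be the one-point extension whose modules are the triples $(M,V,V\otimes M_0\to M)$. Its global dimension is $\max(\mathrm{gl.dim}\,\Lambda,\ \mathrm{pd}\,M_0+1)\le3$. By the tilting equivalence, our derived stack of pairs is open in the derived stack of $\Lambda^\dagger$-modules with $V=\mathbb C$.

*Step 3: a presentation.* Up to Morita equivalence, write $\Lambda^\dagger=\mathbb CQ/\mathcal J$. Let $Q_1$ be the span of the arrows, and let $Q_2$ be spanned by a finite set of relations generating $\mathcal J$. Tensor products below are over the algebra of vertices.

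The bimodule $\Lambda^\dagger$ has projective dimension at most $3$. Hence the kernel of
$$\Lambda^\dagger\otimes Q_2\otimes\Lambda^\dagger\twoheadrightarrow\mathcal J/\mathcal J^2\hookrightarrow\Lambda^\dagger\otimes Q_1\otimes\Lambda^\dagger$$
is projective. Write it as $\Lambda^\dagger\otimes Q_3\otimes\Lambda^\dagger$.

Lift $Q_3$ to $\mathbb CQ\otimes Q_2\otimes\mathbb CQ$. Its image in $\mathbb CQ$ lies in $\mathcal J^2$, which is the image of $\mathbb CQ\otimes Q_2\otimes\mathcal J$. So we can correct the lift to have image zero. This defines a differential on the tensor algebra $\Gamma$ of $Q_1\oplus Q_2[1]\oplus Q_3[2]$, with $H^0(\Gamma)=\Lambda^\dagger$.

The map $\Gamma\to\Lambda^\dagger$ induces a map of derived stacks of modules. It is an isomorphism on classical truncations. It is also an isomorphism on tangent complexes, since both are computed by the same four-term bimodule resolution. It is therefore an equivalence.

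*Step 4: the zero locus.* The derived stack of $\Gamma$-modules is described over the smooth stack of $Q$-representations by the bundles $\mathcal E_i=\mathrm{Hom}(Q_i\otimes M,M)$ for $i=2,3$, where $M$ is now the tautological representation. The remaining data are a section $\mathsf s$ of $\mathcal E_2$ and a map $b:\mathcal E_2\to\mathcal E_3$ with $b(\mathsf s)=0$.

At a pair, the cokernel of $b$ is $H^2$ of the tangent complex. This vanishes by quasi-smoothness. Restrict to an open substack where $b$ is surjective and whose zero locus is our given open set of pairs. Put $\mathcal E=\ker b$.

The structure algebra $\mathrm{Sym}(\mathcal E_2^\vee[1]\oplus\mathcal E_3^\vee[2])$ maps to the Koszul algebra of $\mathsf s\in\Gamma(\mathcal E)$. Splitting $b$ locally shows that this map is a quasi-isomorphism. ∎

We now finish the proof. Apply Lemma 6.3 to an open containing the image of $\mathcal P_n^t(\beta)$. Let $\mathcal Y$ be $\mathrm{Tot}(\mathcal E^\vee)$ with the $t$-unstable critical points removed. Its critical locus is $\mathcal P_n^t(\beta)$, which has a good moduli space by Lemma 6.2.

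At a point (6.1), the stabilizer acts on the tautological spaces by sums of the $M_v$ and trivial representations. The tangent representation of $\mathcal Y$ is a subquotient of a sum of Hom spaces between them. So $(\mathcal Y,w)$ is a global chart of quiver type. The group $\mathbb G$ acts on its critical locus by scaling the fibres of $X\to S$, so $\xi$ is equivariant.

Koszul duality identifies $\mathrm{MF}(\mathcal Y^\pm)$ with the idempotent completed DT categories on the two sides of the wall. Taking fixed parts of $(\mathcal E,\mathsf s)$ presents the derived stack of graded pairs, which is a product of stacks of sheaves with a stack of pairs. So Koszul duality also identifies $\mathrm{MF}(\mathcal Y_a^-)$ with the DT category of (1.2).

Lemma 6.1 and Theorem C give the decompositions for $t\neq0$ and the equivalence for $t=0$. Composing across the finitely many positive walls gives the chain of embeddings. ∎
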